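\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Law}{\mathcal{L}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Hz}{\mathbf{(H_0)}}
\newcommand{\Hu}{\mathbf{(H_1)}}
\newcommand{\Hd}{\mathbf{(H_2)}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Convergence to equilibrium of fractional stochastic differential equations
with multiplicative noise:\\ a short proof by splitting the noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

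\begin{document}
\maketitle

\begin{abstract}
Consider a stochastic differential equation driven by a fractional Brownian motion
with Hurst parameter $H>1/2$, whose drift satisfies a Lyapunov condition and whose
diffusion coefficient is the inverse of a Jacobian matrix. Fontbona and Panloup
proved that its solutions approach the stationary regime in total variation at the
rate $t^{-(1/8-\varepsilon)}$. We give a short proof of this theorem which, under
the same assumptions, yields the rate $\exp(-ct^{2-2H})$. The noise is written as
the sum of a sequence of i.i.d.\ smooth kicks and of an independent Gaussian
process. Given the latter, the solution at integer times is a Markov chain on
$\R^d$, to which the classical Doeblin coupling applies.
\end{abstract}

\noindent\textit{Keywords}: Fractional Brownian motion; Multiplicative noise;
Convergence to equilibrium; Coupling; Markov chain in a random environment.

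\medskip
\noindent\textit{AMS classification}: 60G22, 37A25, 60H10.

\section{Introduction}

Fractional Brownian motion (fBm) is the basic model of a random forcing with long
memory, and one would like to know how fast a dissipative system subject to such a
forcing forgets its initial state. We study this question for the equation in $\R^d$
\begin{equation}\label{eq:sde}
dX_t=b(X_t)\,dt+\sigma(X_t)\,dB_t,
\end{equation}
where $B$ is a $d$-dimensional fBm with Hurst parameter $H\in(1/2,1)$. Solutions
have locally H\"older paths of order larger than $1/2$, and the integral is Young's.

The ergodic theory of \eqref{eq:sde} was set up by Hairer \cite{H} and by Hairer
and Ohashi \cite{HO}. For constant $\sigma$ and a drift which contracts at large
distances, Hairer obtained convergence in total variation at the rate
$t^{-(1/8-\varepsilon)}$. Fontbona and Panloup \cite{FP} reached the same rate
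under a Lyapunov condition when $\sigma^{-1}$ is a Jacobian matrix. Deya, Panloup
and Tindel \cite{DPT} carried the method over to $H\in(1/3,1/2)$ and removed the
Jacobian condition, for smooth coefficients and bounded $\sigma^{-1}$. Faster rates
are known for additive noise when the drift contracts outside a compact set and, in
that set, does not expand (Panloup and Richard \cite{PR}, stretched exponential
rate) or expands only slightly (Li and Sieber \cite{LS}, exponential rate). Our
purpose is to give a short proof of the theorem of \cite{FP}. It turns out to give
a stretched exponential rate, with no contraction assumption.

We use the framework of these papers. An \emph{initial distribution} is the law
$\mu_0$ of a pair $(X_0,B^-)$, where $B^-$ is an fBm indexed by
$(-\infty,0]$.\footnote{In \cite{HO,FP}, $B^-$ is viewed in a weighted H\"older
space. That space is a Borel set of full measure among continuous paths, so the
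initial and invariant distributions are the same as here.} Its first marginal is
denoted by $\bar\mu_0$. One extends $B^-$ to a two-sided fBm $B$ in such a way that
\begin{equation}\label{eq:ci}
X_0\text{ and }B\text{ are conditionally independent given }B^-,
\end{equation}
and $X^{\mu_0}$ is the corresponding solution of \eqref{eq:sde}. An initial
distribution $\mu$ is \emph{invariant} if the pair
$(X^\mu_t,(B_{t+s}-B_t)_{s\le0})$ has law $\mu$ for all $t\ge0$. The process
$X^\mu$ is then stationary, and its law on $\mathcal C([0,\infty),\R^d)$ is written
$\bar\Q\mu$. Two invariant distributions are \emph{equivalent} if they give the same
law $\bar\Q\mu$.

The proofs in \cite{H,FP,DPT} couple the Wiener processes underlying two fBms
through a series of attempts, each made of three steps. One brings the two solutions
together by a Girsanov argument. One then tries to keep them together against the
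memory created by this move. After a failure, one waits until that memory has faded.
In \cite{FP} one must also bring both solutions back to a compact set, which
requires estimates on the whole past of the noise conditioned on all the earlier
failures.

We couple only a part of the noise which has no memory. For $H>1/2$ the spectral
density of $\dot B$ is bounded below near the origin, and this allows us to write
\begin{equation}\label{eq:split}
B_t=Z_t+\sum_{n\ge0}\xi_n\,\phi(t-n),
\end{equation}
where $\phi$ is a smooth step from $0$ to $1$, the $\xi_n$ are i.i.d.\ Gaussian
vectors, and $Z$ is independent of them. Both solutions receive the same path $Z$.
Given $Z$, they are Markov chains on $\R^d$, so that once they have met they stay
together at no cost. The second and third steps above disappear, and the first
becomes a fixed point argument in $\R^d$. Moreover, since an attempt can be made at
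each visit to a compact set, we only have to count these visits. This is done for
each solution separately, without conditioning on failures.

Several ingredients are borrowed. Extracting an i.i.d.\ component from a Gaussian
process whose spectral density is bounded below is a known device, used for instance
for persistence probabilities in \cite{FF}. Drift and minorization conditions for
Markov chains in random environments are studied in \cite{GR,LR,T}, and the coupling
of Section \ref{sec:proof} is the usual one for small sets \cite{MT}. The change of
variables $h$ below, and the idea of a pathwise contraction inequality for a power
of the Lyapunov function, come from \cite{FP}; we prove such an inequality
differently, in the spirit of the Doss--Sussmann transformation \cite{D,S}. To our
knowledge, what is new is the use of \eqref{eq:split} in this problem. No result of
these papers is used. Apart from textbook facts, we rely only on the
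Hadamard--L\'evy theorem, the chain rule for Young integrals and the Gaussian
concentration inequality.

Section \ref{sec:main} contains the assumptions, the theorem and the plan of the
proof, which occupies Sections \ref{sec:minor} to \ref{sec:proof}. The existence of
an invariant distribution is proved in the appendix.

\section{Assumptions and main result}\label{sec:main}

The following notation is used throughout.
\begin{itemize}
\item $(\cdot|\cdot)$ and $|\cdot|$ are the Euclidean scalar product and norm, and
$D_R=\{x\in\R^d:|x|\le R\}$.
\item For a signed measure $m$, $\|m\|_{TV}=\sup_{|G|\le1}|\int G\,dm|$.
\item $\W$ is the Polish space of continuous paths $w:\R\to\R^d$ with $w_0=0$, under
locally uniform convergence. For $w\in\W$, $w^-$ is the restriction to
$(-\infty,0]$, and
\[
\vartheta_tw=w_{t+\cdot}-w_t,\qquad
[w]_n=\sup_{n\le s<t\le n+1}\frac{|w_t-w_s|}{\sqrt{t-s}}\in[0,\infty].
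\]
\item $C$ and $c$ are positive constants, not always the same, which depend only on
$H$, $d$ and the data in the assumptions below.
\end{itemize}

Our assumptions are those of \cite{FP}.

\medskip\noindent
$\Hz$: The drift $b$ is locally Lipschitz and $|b(x)|\le C(1+|x|)$. The
matrix-valued function $\sigma$ is bounded and $\mathcal C^1$, and its derivative is
bounded and $\gamma$-H\"older for some $\gamma\in(\frac1H-1,1]$.

\medskip\noindent
$\Hu$: There are $\beta_0,\kappa_0>0$ and a $\mathcal C^1$ function
$V:\R^d\to(0,\infty)$ with Lipschitz gradient such that
\[
\liminf_{|x|\to\infty}\frac{V(x)}{|x|^2}>0,\qquad |\nabla V|\le C\sqrt V,\qquad
(\nabla V|b)\le\beta_0-\kappa_0V .
\]

\noindent
$\Hd$: The matrix $\sigma(x)$ is invertible for all $x$, and $\sigma^{-1}$ is the
(locally Lipschitz) Jacobian matrix $\nabla h$ of a $\mathcal C^1$ map
$h:\R^d\to\R^d$.

\begin{theorem}\label{thm}
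Let $H\in(1/2,1)$ and suppose that $\Hz$, $\Hu$ and $\Hd$ hold. Then \eqref{eq:sde}
has an invariant distribution $\mu$, unique up to equivalence. There is $c>0$ with
the following property: if an initial distribution $\mu_0$ satisfies
$\int|x|^r\bar\mu_0(dx)<\infty$ for some $r>0$, then, for a finite constant
$C_{\mu_0}$ and all $t\ge0$,
\begin{equation}\label{eq:rate}
\big\|\Law((X^{\mu_0}_{t+s})_{s\ge0})-\bar\Q\mu\big\|_{TV}
\le C_{\mu_0}\exp(-c\,t^{2-2H}).
\end{equation}
\end{theorem}

\begin{remark}
The right-hand side of \eqref{eq:rate} decays faster than any power of $t$. Theorem
\ref{thm} therefore contains \cite[Theorem 1]{FP}, where the bound is
$C_\varepsilon t^{-(1/8-\varepsilon)}$. As in that paper, $\sigma^{-1}$ may be
unbounded and $X_0$ may depend on the whole past of the noise. We do not claim that
the exponent $2-2H$ is optimal, and we do not treat the extensions of \cite{DPT}.
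\end{remark}

The assumptions of Theorem \ref{thm} are in force from now on.

\subsection{Scheme of the proof}\label{sec:scheme}

By the Hadamard--L\'evy theorem (see \cite{RR}), a $\mathcal C^1$ map of $\R^d$
whose Jacobian matrix has a uniformly bounded inverse is a diffeomorphism. This
applies to $h$. Its inverse $g$ satisfies $\nabla g=\sigma\circ g$, so $g$ is
Lipschitz, and both $g$ and $h$ are $\mathcal C^2$. The chain rule
$d\varphi(X)=\nabla\varphi(X)\,dX$ holds for $\mathcal C^2$ maps $\varphi$ and
H\"older paths $X$ of order larger than $1/2$ (see \cite[Theorem 4.3.1]{Z}).
Applied to $h$ and to $g$, it shows that $X$ solves \eqref{eq:sde} if and only if
$Y=h(X)$ solves, with $w=B$,
\begin{equation}\label{eq:ode}
y_t=y+\int_0^ta(y_s)\,ds+w_t,\qquad\text{where } a=(\sigma^{-1}b)\circ g .
\end{equation}

The field $a$ is locally Lipschitz. Thus, for every $w\in\W$, \eqref{eq:ode} is an
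ordinary differential equation for $y_t-w_t$, with a unique maximal solution
$y_t=\Phi_t(y,w)$ which is continuous in $(t,y,w)$ and satisfies
\[
\Phi_{t+s}(y,w)=\Phi_s(\Phi_t(y,w),\vartheta_tw).
\]
It is defined for all $t\ge0$ by the deterministic Lemma \ref{lem:lyap} below. Our
Lyapunov function in the new coordinates is
\[
\Psi=V^{1/4}\circ g .
\]
Its sublevel sets are compact, because $g$ is a homeomorphism.

\begin{definition}
A \emph{splitting} consists of a smooth function $\phi:\R\to[0,1]$ equal to $0$ on
$(-\infty,0]$ and to $1$ on $[1,\infty)$, a centered Gaussian process $Z$ with paths
in $\W$, and i.i.d.\ vectors $(\xi_n)_{n\ge0}$ of law $\mathcal N(0,\eta^2I_d)$,
$\eta>0$, independent of $Z$, such that \eqref{eq:split} defines a two-sided fBm.
\end{definition}

Fix a splitting and an initial distribution $\mu_0$, and let $\mu_0(dx|w^-)$ be the
conditional law of its first coordinate. Given $(Z,(\xi_n))$, draw $X_0$ according
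to $\mu_0(dx|Z^-)$. Since $B^-=Z^-$, the pair $(X_0,B^-)$ has law $\mu_0$ and
\eqref{eq:ci} holds. Furthermore $(\xi_n)$ is independent of $(X_0,Z)$, and
$Y=h(X^{\mu_0})$ satisfies
\[
Y_{n+1}=\Phi_1(Y_n,\vartheta_nZ+\xi_n\phi).
\]
Hence, \emph{given $Z$, the sequence $(Y_n)$ is a Markov chain} whose transition
kernel at time $n$ is $P_{\vartheta_nZ}$, where
\[
P_z(y,\cdot)=\Law\big(\Phi_1(y,z+\xi_0\phi)\big),\qquad z\in\W .
\]
We shall run two such chains $Y^1$ and $Y^2$ with the same $Z$, and try to merge
them at the following times.

\begin{definition}
An integer $n\ge0$ is \emph{$K$-admissible} if $\Psi(Y^1_n)+\Psi(Y^2_n)+[Z]_n\le K$.
\end{definition}

In Section \ref{sec:minor} we find, for each $K$, a splitting for which an attempt
at a $K$-admissible time succeeds with probability bounded below. In Section
\ref{sec:adm} we find a $K$, which does not depend on the splitting, for which half
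of the times are $K$-admissible with high probability. Section \ref{sec:proof}
combines the two statements.

\section{Lower bound for the probability of merging}\label{sec:minor}

This section is devoted to the following minorization.

\begin{prop}\label{prop:minor}
For every $K>0$ there are a splitting, a number $\delta\in(0,1)$ and a probability
kernel $z\mapsto\nu_z$ from $\W$ to $\R^d$ such that
\[
P_z(y,\cdot)\ge\delta\,\nu_z\qquad\text{whenever }\Psi(y)\le K\text{ and }[z]_0\le K .
\]
\end{prop}

\subsection{Splitting the noise}

\begin{lemma}\label{lem:split}
Every smooth $\phi:\R\to[0,1]$ equal to $0$ on $(-\infty,0]$ and to $1$ on
$[1,\infty)$ is part of a splitting.
\end{lemma}

\begin{proof}
The coordinates of $B$ are independent, so we may take $d=1$. Let $q$ be a step
function with compact support and $\hat q$ its unitary Fourier transform. The
spectral representation of fBm \cite[Section 7.2]{ST} gives, for a constant $c_H>0$,
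\[
\Var\Big(\int q\,dB\Big)=c_H\int_\R|\hat q(\lambda)|^2|\lambda|^{1-2H}d\lambda .
\]
Put $q_n=\int q(t)\phi'(t-n)\,dt$ and $p=\sum_{n\ge0}q_n\phi'(\cdot-n)$, a finite
sum whose terms have non-overlapping supports. Since $0<2H-1<2$,
\[
\int|\hat p|^2|\lambda|^{2H-1}d\lambda\le\int|\hat p|^2(1+\lambda^2)\,d\lambda
=\|p\|_{L^2}^2+\|p'\|_{L^2}^2=C_\phi\sum_{n\ge0}q_n^2,
\]
where $C_\phi=\|\phi'\|_{L^2}^2+\|\phi''\|_{L^2}^2$. By Plancherel's identity and
the Cauchy--Schwarz inequality,
\[
\Big(\sum_{n\ge0}q_n^2\Big)^2=\Big(\int qp\,dt\Big)^2
\le\frac{C_\phi}{c_H}\,\Var\Big(\int q\,dB\Big)\sum_{n\ge0}q_n^2 .
\]
Take $\eta^2=c_H/C_\phi$, let the $\xi_n$ be i.i.d.\ $\mathcal N(0,\eta^2)$, and set
$U=\sum_{n\ge0}\xi_n\phi(\cdot-n)$. Then
\[
\Var\Big(\int q\,dU\Big)=\eta^2\sum_{n\ge0}q_n^2\le\Var\Big(\int q\,dB\Big).
\]
As $B_0=U_0=0$, this says that the kernel $\E[B_sB_t]-\E[U_sU_t]$ is positive
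semidefinite. Let $Z$ be a centered Gaussian process with this covariance,
independent of $(\xi_n)$. We have $Z_0=0$ and $\E|Z_t-Z_s|^2\le|t-s|^{2H}$, so $Z$
has a continuous version. The Gaussian process $Z+U$ has the covariance of $B$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:minor}}

We make the kick so brief that the drift hardly acts while it lasts. Choose $R\ge K$
such that $\{\Psi\le K\}\subset D_R$. Let $L\ge1$ bound both $|a|$ and the Lipschitz
constant of $a$ on $D_{4R+3}$, and set $\tau=1/(3L)$. By Lemma \ref{lem:split} there
is a splitting with $\phi=1$ on $[\tau,\infty)$.

Let $\Psi(y)\le K$ and $[z]_0\le K$, so that $|y|\le R$ and $|z_t|\le R$ on $[0,1]$.
Write $y^\xi_t=\Phi_t(y,z+\xi\phi)$, that is,
\[
y^\xi_t=y+z_t+\xi\phi(t)+\int_0^ta(y^\xi_s)\,ds .
\]
For $\xi\in D_{2R+2}$ and $t\le\tau$, the first three terms add up to a vector of
$D_{4R+2}$, and the integral has norm at most $1/3$ as long as the path stays in
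$D_{4R+3}$. The path therefore stays in that ball on $[0,\tau]$. For
$\xi,\xi'\in D_{2R+2}$, the number $\Delta=\sup_{t\le\tau}|y^\xi_t-y^{\xi'}_t|$
satisfies $\Delta\le|\xi-\xi'|+\Delta/3$, so $\Delta\le\frac32|\xi-\xi'|$. Thus
\[
\Gamma(\xi):=y^\xi_\tau=y+z_\tau+\xi+J(\xi),
\]
where, on $D_{2R+2}$, the map $\Gamma$ is $\frac32$-Lipschitz, $J$ is
$\frac12$-Lipschitz and $|J|\le\frac13$.

For $x\in D_1$, the map $\xi\mapsto x-y-z_\tau-J(\xi)$ is a contraction of
$D_{2R+2}$ into itself, and its fixed point solves $\Gamma(\xi)=x$. Every Borel set
$A\subset D_1$ is consequently the image under $\Gamma$ of
$A'=\Gamma^{-1}(A)\cap D_{2R+2}$, whence $\Leb(A)\le(3/2)^d\Leb(A')$. If $\rho>0$ is
the minimum of the density of $\xi_0$ on $D_{2R+2}$, we obtain
\[
\PP(\Gamma(\xi_0)\in A)\ge\rho\Leb(A')\ge\rho\,(2/3)^d\Leb(A).
\]
So the law of $\Gamma(\xi_0)$ dominates $\delta\nu$, where $\nu$ is the uniform
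distribution on $D_1$ and $\delta\in(0,1)$ does not depend on $(y,z)$. Finally,
$\phi$ is constant after time $\tau$, so that
$\Phi_1(y,z+\xi\phi)=\Phi_{1-\tau}(\Gamma(\xi),\vartheta_\tau z)$ for all $\xi$. It
remains to take for $\nu_z$ the image of $\nu$ under
$\Phi_{1-\tau}(\cdot,\vartheta_\tau z)$. \qed

\section{About the number of admissible times}\label{sec:adm}

The next proposition makes no assumption on the joint law of $Y^1$, $Y^2$ and $Z$.
This is why the effect of failed attempts never has to be examined.

\begin{prop}\label{prop:adm}
There are $K,\kappa,c>0$ with the following property. Consider, on one probability
space, the process $Z$ of any splitting and two sequences $(Y^i_n)_{n\ge0}$,
$i=1,2$, distributed as $(h(X^{\mu_i}_n))_{n\ge0}$ for some initial distributions
$\mu_i$. For $N\ge1$, let $A_N$ be the number of $K$-admissible times in
$\{N,\dots,2N-1\}$. Then
\[
\PP(A_N<N/2)\le3\exp(-cN^{2-2H})+\sum_{i=1}^2\bar\mu_i\big(V^{1/4}>e^{\kappa N}\big).
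\]
\end{prop}

It follows from a pathwise estimate on the solution and a deviation bound for the
noise.

\subsection{The Lyapunov estimate}

Set $f=\sqrt V$ and $F=f\circ g=\Psi^2$. By $\Hu$, the gradient
$\nabla f=\nabla V/(2f)$ is bounded and $c(1+|x|)\le f(x)\le C(1+|x|)$. The identity
\[
\nabla f(x)-\nabla f(x')
=\frac{\nabla V(x)-\nabla V(x')}{2f(x)}+\frac{f(x')-f(x)}{f(x)}\,\nabla f(x')
\]
then shows that $\nabla f$ is Lipschitz. Moreover $F$ is $\mathcal C^1$ and
Lipschitz, and
\begin{equation}\label{eq:f}
|b|\le Cf,\qquad(\nabla f|b)\le C-\tfrac{\kappa_0}2f .
\end{equation}
We first check that, in the new coordinates, the last inequality survives a small
displacement.

\begin{lemma}\label{lem:robust}
Let $\kappa=\kappa_0/8$. There is $\varepsilon_0\in(0,1]$ such that
\[
(\nabla F(u)|a(y))\le C-2\kappa F(u)\qquad\text{whenever }|u-y|\le\varepsilon_0 .
\]
\end{lemma}

\begin{proof}
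Write $u=y+e$ with $|e|\le1$. Put $x=g(y)$ and $p(s)=\nabla g(y+se)\,a(y)$ for
$s\in[0,1]$, so that $p(0)=b(x)$. If $\sigma_k$ is the $k$-th column of $\sigma$,
then $\partial_k\partial_jg=\partial_j\partial_kg=(\nabla\sigma_k\circ g)\,\partial_jg$.
Therefore
\[
p'(s)=\sum_{k=1}^de_k\,\nabla\sigma_k(g(y+se))\,p(s),
\]
so $|p'|\le C|e||p|$, and Gronwall's lemma gives $|p(1)-b(x)|\le C|e||b(x)|$. Since
$\nabla f$ is bounded and Lipschitz and $|g(u)-x|\le C|e|$, we deduce from
\eqref{eq:f} that
\[
(\nabla F(u)|a(y))=(\nabla f(g(u))|p(1))\le(\nabla f(x)|b(x))+C|e||b(x)|
\le C-\big(\tfrac{\kappa_0}2-C|e|\big)f(x).
\]
For $|e|$ small enough the last bracket is at least $2\kappa$. We conclude with
$f(x)=F(y)\ge F(u)-C$.
\end{proof}

\begin{lemma}\label{lem:lyap}
For all $y\in\R^d$ and $w\in\W$, the solution of \eqref{eq:ode} is defined on
$[0,\infty)$, and
\begin{equation}\label{eq:lyap}
\Psi(\Phi_t(y,w))\le e^{-\kappa t}\Psi(y)+C(1+[w]_0),\qquad t\in[0,1].
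\end{equation}
\end{lemma}

\begin{proof}
Let $v$ be the piecewise linear interpolation of $w$ on $[0,1]$ with mesh $1/m$,
where $m$ is any integer such that $|v-w|\le\varepsilon_0$ on $[0,1]$. As long as
the solution exists and $t\le1$, the path $u_t=y_t-w_t+v_t$ is piecewise
$\mathcal C^1$, with $u_0=y$, $\dot u_t=a(y_t)+\dot v_t$ and
$|u_t-y_t|\le\varepsilon_0$. By Lemma \ref{lem:robust},
\[
\frac d{dt}F(u_t)\le-2\kappa F(u_t)+C(1+\|\dot v\|_\infty).
\]
Integrating, and using $F(y_t)\le F(u_t)+C$, we get
\begin{equation}\label{eq:F}
F(y_t)\le e^{-2\kappa t}F(y)+C(1+\|\dot v\|_\infty).
\end{equation}
This rules out explosion on $[0,1]$, hence on $[0,\infty)$ by iteration. If
$[w]_0<\infty$, then $|v-w|\le[w]_0/\sqrt m$ and $|\dot v|\le[w]_0\sqrt m$ for every
$m$. We may thus take $m=1+\lfloor[w]_0^2/\varepsilon_0^2\rfloor$, for which
$\|\dot v\|_\infty\le C(1+[w]_0)^2$. Taking square roots in \eqref{eq:F} gives
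\eqref{eq:lyap}.
\end{proof}

Iterating \eqref{eq:lyap}, we obtain for every integer $n\ge0$
\begin{equation}\label{eq:iter}
\Psi(\Phi_n(y,w))\le e^{-\kappa n}\Psi(y)+C\sum_{k=0}^{n-1}e^{-\kappa(n-1-k)}(1+[w]_k).
\end{equation}

\subsection{Control of the noise}

We use the Gaussian concentration inequality \cite[Theorem 2.1.1]{AT}: if a
countable centered Gaussian family is a.s.\ bounded and has variances at most
$\Sigma^2$, then its supremum $S$ is integrable and
$\PP(S>\E S+u)\le\exp(-u^2/(2\Sigma^2))$ for $u>0$. Set
$S_N(w)=\sum_{n=0}^{N-1}[w]_n$.

\begin{lemma}\label{lem:conc}
There are $M,c>0$, depending only on $H$ and $d$, such that for every splitting and
every $N\ge1$, both $\PP(S_N(B)>MN)$ and $\PP(S_N(Z)>MN)$ are at most
$\exp(-cN^{2-2H})$.
\end{lemma}

\begin{proof}
On $\W$, $S_N$ is the supremum of a countable symmetric family of linear functionals
of the form
\[
\ell=\sum_{n=0}^{N-1}\ell_n,\qquad
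\ell_n(w)=\frac{(e_n|w_{t_n}-w_{s_n})}{\sqrt{t_n-s_n}},\qquad
|e_n|=1,\quad n\le s_n<t_n\le n+1 .
\]
We have $\E[\ell_n(B)^2]=(t_n-s_n)^{2H-1}\le1$ and, for $|n-k|\ge2$,
\[
\big|\E[\ell_n(B)\ell_k(B)]\big|
\le\frac{H(2H-1)}{\sqrt{(t_n-s_n)(t_k-s_k)}}
\int_{s_n}^{t_n}\!\!\int_{s_k}^{t_k}|t-s|^{2H-2}\,ds\,dt\le(|n-k|-1)^{2H-2}.
\]
Summing over $n$ and $k$ gives $\Var\ell(B)\le CN^{2H}$. Since $H>1/2$, $S_N(B)$ is
a.s.\ finite. It is therefore integrable, and $\E S_N(B)=N\,\E S_1(B)$.

The process $B-Z$ is centered and independent of $Z$. Hence
$\Var\ell(Z)\le\Var\ell(B)$ and $\ell(Z)=\E[\ell(B)|Z]\le\E[S_N(B)|Z]$, which gives
$\E S_N(Z)\le\E S_N(B)$. Both bounds now follow from the concentration inequality
with $u=N$, if we set $M=1+\E S_1(B)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:adm}}

Let $Y=h(X^{\mu_i})$, driven by an fBm $B$. Summing \eqref{eq:iter} yields
\[
\sum_{n=N}^{2N-1}\Psi(Y_n)\le Ne^{-\kappa N}\Psi(Y_0)+C\big(N+S_{2N}(B)\big).
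\]
When $\Psi(Y_0)\le e^{\kappa N}$ and $S_{2N}(B)\le2MN$, the right-hand side is at
most $M'N$, with $M'=1+C(1+2M)$. Since $(Y^i_n)$ has the law of $(Y_n)$ and
$\Psi\circ h=V^{1/4}$, Lemma \ref{lem:conc} gives
\[
\PP\Big(\sum_{n=N}^{2N-1}\Psi(Y^i_n)>M'N\Big)
\le\exp(-cN^{2-2H})+\bar\mu_i\big(V^{1/4}>e^{\kappa N}\big),\qquad i=1,2 .
\]
Set $K=4(M+M')$. Outside these two events and the event $\{S_{2N}(Z)>2MN\}$,
\[
\sum_{n=N}^{2N-1}\big(\Psi(Y^1_n)+\Psi(Y^2_n)+[Z]_n\big)\le\frac{KN}2,
\]
so that at most $N/2$ terms of this sum exceed $K$. A union bound and Lemma
\ref{lem:conc} end the proof. \qed

\section{Proof of Theorem \ref{thm}}\label{sec:proof}

Take $K$ from Proposition \ref{prop:adm}, and then the splitting, $\delta$ and
$(\nu_z)$ from Proposition \ref{prop:minor}. Let $\mu_1$ and $\mu_2$ be any two
initial distributions.

\medskip\noindent\textbf{The coupling.}
Given $Z$, draw $X^1_0$ and $X^2_0$ independently according to $\mu_1(dx|Z^-)$ and
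$\mu_2(dx|Z^-)$, and set $Y^i_0=h(X^i_0)$. Let $\mathcal G_n$ be generated by the
whole path $Z$ and by $(Y^1_k,Y^2_k)_{k\le n}$. Given $\mathcal G_n$, and with
$z=\vartheta_nZ$, define $Y^1_{n+1}$ and $Y^2_{n+1}$ as follows.
\begin{itemize}
\item If $Y^1_n=Y^2_n$, give them a common value of law $P_z(Y^1_n,\cdot)$.
\item If $Y^1_n\ne Y^2_n$ and $n$ is $K$-admissible, then with probability $\delta$
give them a common value of law $\nu_z$, and otherwise draw them independently from
the laws $(P_z(Y^i_n,\cdot)-\delta\nu_z)/(1-\delta)$.
\item In the remaining case, draw them independently from the laws $P_z(Y^i_n,\cdot)$.
\end{itemize}
In all cases $Y^i_{n+1}$ has conditional law $P_z(Y^i_n,\cdot)$. So
$(Z,(Y^i_n)_{n\ge0})$ has the same law as $(Z,(h(X^{\mu_i}_n))_{n\ge0})$, where
$X^{\mu_i}$ is realized as in Section \ref{sec:scheme}.

Let $\chi_n$ be the indicator of the event that $n$ is $K$-admissible. It is
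$\mathcal G_n$-measurable, and
\[
\E\big[(1-\delta)^{-\chi_n}\mathbf 1_{\{Y^1_{n+1}\ne Y^2_{n+1}\}}\,\big|\,\mathcal G_n\big]
\le\mathbf 1_{\{Y^1_n\ne Y^2_n\}}.
\]
Using this for $n=2N-1,\dots,N$, we find
$\E[(1-\delta)^{-A_N}\mathbf 1_{\{Y^1_{2N}\ne Y^2_{2N}\}}]\le1$. Hence
\begin{equation}\label{eq:fail}
\PP(Y^1_{2N}\ne Y^2_{2N})\le(1-\delta)^{N/2}+\PP(A_N<N/2).
\end{equation}

\noindent\textbf{From the chains to the paths.}
Let $t\ge2N$. In the realization of Section \ref{sec:scheme}, the path
$X^{\mu_i}_{t+\cdot}$ is a measurable function, the same for $i=1,2$, of the pair
$(Z,h(X^{\mu_i}_{2N}))$ and of the sequence $(\xi_n)_{n\ge2N}$, which is independent
of that pair. Let $G$ be a measurable functional with $|G|\le1$. Integrating out
$(\xi_n)_{n\ge2N}$, we get $\E G(X^{\mu_i}_{t+\cdot})=\E\tilde G(Z,Y^i_{2N})$, where
$|\tilde G|\le1$ and $\tilde G$ does not depend on $i$. These two expectations
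differ by at most $2\PP(Y^1_{2N}\ne Y^2_{2N})$. By \eqref{eq:fail} and Proposition
\ref{prop:adm},
\begin{equation}\label{eq:forget}
\tfrac12\big\|\Law(X^{\mu_1}_{t+\cdot})-\Law(X^{\mu_2}_{t+\cdot})\big\|_{TV}
\le(1-\delta)^{N/2}+3e^{-cN^{2-2H}}
+\sum_{i=1}^2\bar\mu_i\big(V^{1/4}>e^{\kappa N}\big).
\end{equation}

\noindent\textbf{Conclusion.}
The right-hand side of \eqref{eq:forget} tends to $0$ as $N\to\infty$, without any
moment assumption. If $\mu_1$ and $\mu_2$ are invariant, the left-hand side equals
$\frac12\|\bar\Q\mu_1-\bar\Q\mu_2\|_{TV}$ for all $t$, so $\mu_1$ and $\mu_2$ are
equivalent.

By Appendix \ref{app}, there is an invariant distribution $\mu$ with
$\int V^{1/4}d\bar\mu<\infty$. If $\mu_0$ is as in the theorem, then
$\int V^{r/2}d\bar\mu_0<\infty$, because $V(x)\le C(1+|x|)^2$. For $t\ge2$, apply
\eqref{eq:forget} to $\mu_0$ and $\mu$ with $N=\lfloor t/2\rfloor\ge t/4$. By
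Markov's inequality, the last sum is at most
\[
e^{-2r\kappa N}\int V^{r/2}d\bar\mu_0+e^{-\kappa N}\int V^{1/4}d\bar\mu .
\]
Since $2-2H<1$, the terms which decay exponentially in $N$ are
$O(\exp(-cN^{2-2H}))$, and \eqref{eq:rate} follows. For $t<2$ it suffices to enlarge
$C_{\mu_0}$. \qed

\appendix
\section{Existence of an invariant distribution}\label{app}

For completeness we give the standard Krylov--Bogoliubov argument (compare
\cite{A,H}). The maps $\Theta_t(y,w)=(\Phi_t(y,w),\vartheta_tw)$, $t\ge0$, form a
continuous semiflow on $\R^d\times\W$. For a two-sided fBm $B$, set
\[
\pi_T=\frac1T\int_0^T\Law(\Theta_t(0,B))\,dt .
\]
The second marginal of $\pi_T$ is the law of $B$. By \eqref{eq:lyap},
\eqref{eq:iter} and the integrability of $[B]_0$, we have
$\int\Psi(y)\,d\pi_T\le C$. The family $(\pi_T)$ is therefore tight. Let $\pi$ be a
limit point as $T\to\infty$. It has the same second marginal and satisfies
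$\int\Psi(y)\,d\pi\le C$. It is invariant under each $\Theta_s$, because $\Theta_s$
is continuous and $\|\pi_T\circ\Theta_s^{-1}-\pi_T\|_{TV}\le2s/T$.

We must check that, under $\pi$, $y$ and $w$ are conditionally independent given
$w^-$. This is equivalent to
\begin{equation}\label{eq:adapted}
\int\varphi(y)G(w)\,\pi(dy,dw)=0
\end{equation}
for all bounded continuous $\varphi$ and all bounded measurable $G$ such that
$\E[G(B)|B^-]=0$. Identity \eqref{eq:adapted} holds for each $\pi_T$, since
$\vartheta_tB$ is an fBm and $\Phi_t(0,B)$ is a function of $(\vartheta_tB)^-$.
Given $\varepsilon>0$, choose a bounded continuous $G'$ with
$\E|G(B)-G'(B)|\le\varepsilon$. Replacing $G$ by $G'$ changes the integral by at
most $\varepsilon\|\varphi\|_\infty$, under $\pi$ and under every $\pi_T$. By weak
convergence, the integral in \eqref{eq:adapted} is thus at most
$2\varepsilon\|\varphi\|_\infty$ in absolute value, and so it vanishes.

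Now let $(Y_0,B)$ have law $\pi$ and put $X_0=g(Y_0)$. Then \eqref{eq:ci} holds, and
the invariance of $\pi$ shows that $\mu=\Law(X_0,B^-)$ is an invariant distribution.
Finally, $\int V^{1/4}d\bar\mu=\int\Psi(y)\,d\pi<\infty$. \qed

\end{document}
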